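\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\title[Exceptional values in the theorems of Rad\'o and Bishop]{Exceptional values in the extension theorems of Rad\'o and Bishop}
\author{Claude}
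\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed set \(S \subset \C\) may replace the origin in Rad\'o's theorem if and only if it is negligible for extremal distances.
This condition remains sufficient for quasiregular mappings in \(\R^N\).
It also characterizes the proper closed subsets \(S\) of \(\C\) such that analytic sets of finite volume extend across holomorphic preimages of \(S\).
The proofs rest on a Stokes formula, obtained by treating the inverse of a mapping as a multiple valued Sobolev function.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a theorem of Rad\'o~\cite{Rado, Cartan}, a continuous function which is holomorphic outside its zero set is holomorphic everywhere.
We consider the problem of deciding which sets may take the place of \(\{0\}\) in this statement.
Let us call a closed set \(S \subset \C\) a \emph{Rad\'o set} if, for every open set \(\Omega \subset \C\) and every continuous function \(f : \Omega \to \C\), the equation
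\[
\bar\partial f = 0 \quad \text{in \(\Omega \setminus f^{-1}(S)\)}
\]
implies that
\[
\bar\partial f = 0 \quad \text{in \(\Omega\)}.
\]
Nothing is assumed about the size of the singular set \(f^{-1}(S)\), the integrability of \(f'\) or the valence of \(f\).

Our answer involves the following class of sets.
Given an open set \(\Omega \subset \R^N\) with \(N \ge 2\), a relatively closed set \(S \subset \Omega\) is \emph{negligible for extremal distances}, or NED, if it has zero Lebesgue measure and, for every open set \(U \subset \Omega\),
\begin{equation}\label{eqNED}
W^{1, N}(U \setminus S) = W^{1, N}(U).
\end{equation}
These sets were introduced in terms of extremal length by Ahlfors and Beurling~\cite{AB} in the plane and by V\"ais\"al\"a~\cite{Vaisala} in \(\R^N\).
For the equivalence with \eqref{eqNED}, see \cite{Hedberg, VG}.

\begin{theorem}\label{theoremRado}
A closed set \(S \subset \C\) is a Rad\'o set if and only if it is NED.
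\end{theorem}

Stout~\cite{Stout} proved in 1968 that sets of zero logarithmic capacity are Rad\'o sets.
His theorem has been extended to several variables and to harmonic morphisms, still for polar sets of values, by Riihentaus~\cite{Riihentaus} and Fuglede~\cite{Fuglede}.
In one variable, removability theorems involving the null classes of Ahlfors and Beurling have been studied by J\"arvi~\cite{Jarvi77, Jarvi90}, and we make no claim of priority for special cases of the implication ``\(\Leftarrow\)'', such as that of sets of zero analytic capacity.
The characterization itself and the higher dimensional results below are new to our knowledge.

Polar sets have Hausdorff dimension zero, whereas NED sets can be large.
A closed set whose projections on the coordinate hyperplanes have zero measure satisfies \eqref{eqNED}.
This applies when \(\cH^{N-1}(S) = 0\), and also to some Cantor sets of dimension \(N\).
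In the plane, every compact set of zero analytic capacity is NED, and among the Cantor sets of positive length in a line some are NED and some are not~\cite{AB}.

\medskip

We obtain the implication ``\(\Leftarrow\)'' from a statement which holds in every dimension and requires no continuity on the singular set.
Recall that a continuous mapping \(f \in W^{1, N}\loc(G; \R^N)\) is \emph{\(K\)-quasiregular} if
\[
|Df|^N \le K \det Df \quad \text{almost everywhere in \(G\)}.
\]
For \(N = 2\) and \(K = 1\), these are the holomorphic functions.
The \emph{cluster set} of \(f\) at \(x \in \partial G\) consists of the limits in \(\R^N \cup \{\infty\}\) of the sequences \((f(x_k))\) with \(x_k \in G\) and \(x_k \to x\).

\begin{theorem}\label{theoremQuasiregular}
Let \(S \subset \R^N\) be a closed NED set and let \(G \subset \Omega \subset \R^N\) be open sets, with \(\Omega\) connected.
Let \(f : G \to \R^N\) be a \(K\)-quasiregular mapping which is not locally constant.
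If the cluster set of \(f\) at every point of \(\Omega \cap \partial G\) is contained in \(S\), then \(\Omega \setminus G\) is NED and \(f\) has a \(K\)-quasiregular extension to \(\Omega\).
\end{theorem}

The usual approach to Rad\'o's theorem for quasiregular mappings is nonlinear potential theory~\cite[Chapter~14]{HKM}.
One composes \(f\) with a superharmonic function which is infinite on \(S\), and this forces \(S\) to have zero \(N\)-capacity.
It is also known that an NED set in the \emph{domain} is removable for quasiregular mappings of finite energy; see for instance \cite{Ikonen}.
In Theorem~\ref{theoremQuasiregular}, both the smallness of the singular set and the finiteness of the energy are conclusions.

Since \(\Omega \setminus G\) must have zero measure, we get a boundary uniqueness property:

\begin{corollary}\label{corollaryUniqueness}
Let \(f\) be a quasiregular mapping in a ball \(B \subset \R^N\), and let \(S \subset \R^N\) be a closed set with \(\cH^{N-1}(S) = 0\).
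If the cluster sets of \(f\) at the points of a nonempty open subset of \(\partial B\) are contained in \(S\), then \(f\) is constant.
\end{corollary}

The identity mapping shows that \(\cH^{N-1}(S) < +\infty\) would not suffice.

\medskip

Theorem~\ref{theoremQuasiregular} is a consequence of the next proposition.
Roughly speaking, the part of the boundary on which \(f\) approaches \(S\) does not contribute to the Stokes formula.

\begin{proposition}\label{propositionStokes}
Let \(S \subset \R^N\) be a closed NED set, let \(G\) be an oriented Riemannian manifold of dimension \(N\), and let \(f : G \to \R^N \setminus S\) be a \(K\)-quasiregular mapping which is nonconstant on every component of \(G\).
Let \(\eta \in C^\infty(G)\) be a nonnegative function such that \(D\eta \in L^N(G)\) and
\begin{equation}\label{eqProper}
f : \supp\eta \to \R^N \setminus S \quad \text{is bounded and proper.}
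\end{equation}
Then,
\begin{enumerate}[\((i)\)]
\item \(\eta\, Df \in L^N(G)\),
\item for every bounded continuous mapping \(\Phi \in W^{1, N}\loc(G; \R^N)\) such that \(D\Phi \in L^N(G)\) and \(\Phi = 0\) outside \(\{\eta = 1\}\),
\[
\int_G \det D\Phi = 0.
\]
\end{enumerate}
\end{proposition}

The difficulty is that the number of preimages of a point \(y\) is not known to stay bounded as \(y\) approaches \(S\).
We show that the \(N\)th root of a weighted counting function has its gradient in \(L^N\), and this allows us to cut off the values of large multiplicity.
What remains of \(\Phi \circ f^{-1}\) is a multiple valued function in the sense of Almgren~\cite{Almgren}, to which \eqref{eqNED} can be applied.

\medskip

Proposition~\ref{propositionStokes} also applies to complex varieties.
Bishop~\cite{Bishop} proved that an analytic set of locally finite volume extends across an analytic subset.
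By the theorem of Skoda~\cite{Skoda} and El~Mir~\cite{ElMir} on closed positive currents, it extends across any closed complete pluripolar set.
For an obstacle of the form \(h^{-1}(S)\) with \(h\) holomorphic, this covers the polar sets \(S\).
The exact condition is the same as in Rad\'o's theorem:

\begin{theorem}\label{theoremBishop}
A closed set \(S \subsetneq \C\) is NED if and only if it has the following property.
Whenever \(h\) is holomorphic in an open set \(\Omega \subset \C^m\) and \(A\) is an analytic subset of \(\Omega \setminus h^{-1}(S)\) of pure dimension \(p \ge 1\) such that
\begin{equation}\label{eqVolume}
\cH^{2p}(A \cap L) < +\infty \quad \text{for every compact set \(L \subset \Omega\)},
\end{equation}
the set \(\overline{A} \cap \Omega\) is analytic in \(\Omega\).
\end{theorem}

The corresponding statement for closed positive currents fails already for the ternary Cantor set; see Example~\ref{exampleCurrents}.


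\section{Proof of Theorem~\ref{theoremRado}}

To prove the implication ``\(\Rightarrow\)'' we invert a conformal mapping defined outside a suitable subset of \(S\).
The mapping is provided by the theorem of Ahlfors and Beurling~\cite{AB}:

\begin{proposition}\label{propositionAB}
Let \(T \subset \C\) be a compact set with connected complement.
Then, \(T\) is NED if and only if every injective holomorphic mapping \(\psi : \hC \setminus T \to \hC\) is a M\"obius transformation.
\end{proposition}

We also recall from \cite{AB} that planar NED sets are totally disconnected.

The inverse of \(\psi\) need not have a continuous extension if \(T\) contains a continuum.
The next proposition avoids this obstruction.

\begin{proposition}\label{propositionSubset}
If a closed set \(S \subset \C\) is not NED, then it contains an arc or a totally disconnected compact set which is not NED.
\end{proposition}

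\begin{proof}
Since \eqref{eqNED} is a local property, some compact subset of \(S\) is not NED.
We may thus assume that \(S\) contains a nondegenerate continuum \(\Gamma\), and that \(\Gamma\) contains no arc.

Let \(W\) be the component of \(\hC \setminus \Gamma\) containing \(\infty\), and let \(\varphi : \D \to W\) be a conformal mapping of the unit disc with \(\varphi(0) = \infty\).
The image of the annulus \(R = \{1/2 < |w| < 1\}\) is bounded, whence \(\varphi' \in L^2(R)\).
Choose a nondecreasing function \(\omega : [1/2, 1) \to [1, +\infty)\) which tends to infinity at \(1\) so slowly that \(\omega(|w|) \varphi'(w)\) still belongs to \(L^2(R)\).
The Riesz potential
\[
P(z) = \int_R \frac{\omega(|w|)\, |\varphi'(w)|}{|z - w|} \dif\cH^2(w)
\]
is lower semicontinuous, belongs to \(W^{1, 2}\loc(\C)\) and, by Fubini's theorem, is integrable on \(\partial\D\).
For every large integer \(k\), the sets
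\[
Z_k = \{z \in \overline{\D} : P(z) \le k\}
\quad \text{and} \quad
F_k = Z_k \cap \partial\D
\]
are therefore compact and nonempty.
The set
\[
\Sigma_k = \big\{ r\zeta : |\zeta| = 1 \ \text{and}\ 0 \le r < 1 - \tfrac14 \dist(\zeta, F_k) \big\}
\]
is a Jordan domain whose closure meets \(\partial\D\) exactly in \(F_k\).

\begin{Claim}
The restriction of \(\varphi\) to \((Z_k \cup \overline{\Sigma}_k) \cap \D\) extends continuously to \(Z_k \cup \overline{\Sigma}_k\).
\end{Claim}

\begin{proof}[Proof of the claim]
Given \(\zeta \in F_k\) and \(0 < \delta < 1/8\), let \(U = \D \cap B(\zeta; \delta)\) and let \(\varphi_U\) be the mean value of \(\varphi\) on \(U\).
Since \(U\) is convex and has area comparable to \(\delta^2\), for every \(z \in U\) we have \cite[Lemma~7.16]{GT}
\[
|\varphi(z) - \varphi_U| \le C I(z),
\quad \text{where} \quad
I(z) = \int_U \frac{|\varphi'(w)|}{|z - w|} \dif\cH^2(w).
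\]
At every point of \(Z_k\), \(I \le k/\omega(1 - \delta)\).

Now let \(z \in U \cap \overline{\Sigma}_k\) and \(d = 1 - |z|\).
There exists \(\zeta' \in F_k\) such that \(|z - \zeta'| \le 5d\).
If \(|w - z| \ge d/2\), then \(|w - \zeta'| \le 11 |w - z|\).
If \(|w - z| < d/2\), then the mean value property gives \(|\varphi'(w)| \le C d^{-1} \|\varphi'\|_{L^2(B(z; d))}\).
Hence,
\[
I(z) \le \frac{11 k}{\omega(1 - \delta)} + C \|\varphi'\|_{L^2(\{1 - 2\delta < |w| < 1\})}.
\]
The oscillation of \(\varphi\) on \(U \cap (Z_k \cup \overline{\Sigma}_k)\) thus tends to zero with \(\delta\).
\end{proof}

Using this extension, let \(T_k = \varphi(F_k)\), which is a compact subset of \(\Gamma\).
It is contained in the locally connected continuum \(\varphi(\partial\Sigma_k)\), and this continuum is the boundary of its complementary domain \(\varphi(\Sigma_k)\).
By Torhorst's theorem, the boundary of a complementary domain of a locally connected continuum in \(\hC\) is a regular continuum, so all its subcontinua are locally connected and hence arcwise connected \cite[\S 61.II and \S 51.IV]{Kuratowski}.
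Since \(\Gamma\) contains no arc, \(T_k\) is totally disconnected.

It remains to show that some \(T_k\) is not NED.
Suppose that all of them are.
Let \(\chi_k = \min{\{1, (2 - 2P/k)^+\}}\), and define \(v_k : \C \to \C\) by
\[
v_k(\varphi(z)) = z \chi_k(z) \quad \text{for \(z \in \D \setminus \{0\}\)},
\qquad
v_k = 0 \quad \text{in \(\C \setminus W\)}.
\]
This bounded function vanishes outside the compact set \(\varphi(Z_k) \subset W \cup T_k\).
By conformal invariance of the Dirichlet integral, it belongs to \(W^{1, 2}(B \setminus T_k)\) for every disc \(B\).
Thus \(v_k \in W^{1, 2}\loc(\C)\), and
\[
\|\bar\partial v_k\|_{L^2(\C)} = \|z\, \bar\partial \chi_k\|_{L^2(\D)} \le \frac{2}{k} \|\nabla P\|_{L^2(\D)}.
\]
As \(k\) tends to infinity, \(v_k\) converges boundedly and almost everywhere to the function \(v\) which equals \(\varphi^{-1}\) in \(W\) and vanishes elsewhere.
We deduce that \(\bar\partial v = 0\) in \(\C\) in the sense of distributions.
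By Liouville's theorem, \(v\) is constant almost everywhere, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremRado}]
Assume first that \(S\) is not NED.
If \(S\) contains an arc, then any nonconstant continuous function from \(\C\) into this arc shows that \(S\) is not a Rad\'o set.
Otherwise, Propositions~\ref{propositionSubset} and~\ref{propositionAB} give a totally disconnected compact set \(T \subset S\) and an injective holomorphic mapping \(\psi : \hC \setminus T \to \hC\) which is not a M\"obius transformation.
We normalize it by \(\psi(\infty) = \infty\), and we extend \(f = \psi^{-1}\) to the set \(X = \C \setminus \psi(\C \setminus T)\) as follows.

For every \(j \ge 1\), take a finite family \(\mathcal D_j\) of Jordan domains of diameter at most \(1/j\), with disjoint closures, which covers \(T\).
We require that each member of \(\mathcal D_j\) meet \(T\), and that each member of \(\mathcal D_{j+1}\) be compactly contained in a member of \(\mathcal D_j\).
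For \(D \in \mathcal D_j\), let \(D'\) be the bounded Jordan domain with boundary \(\psi(\partial D)\).
The sets \(D \setminus T\) and \(\hC \setminus (\overline{D} \cup T)\) are connected, and \(\psi\) sends them to opposite sides of this curve.
Hence, for \(z \notin T\),
\[
\psi(z) \in D' \quad \text{if and only if} \quad z \in D.
\]
It follows that the domains \(D'\) with \(D \in \mathcal D_j\) have disjoint closures.
They cover \(X\), since \(\psi\) maps the common exterior of the curves \(\partial D\) onto the common exterior of the curves \(\partial D'\).
Every \(x \in X\) thus determines a decreasing sequence of domains \(D_j \in \mathcal D_j\) with \(x \in D_j'\), and we let \(f(x) \in T\) be the point common to all \(D_j\).

We have \(f(D') \subset D\) for every \(j\) and every \(D \in \mathcal D_j\), so \(f\) is continuous in \(\C\).
It is holomorphic outside \(X\), and \(X \subset f^{-1}(S)\).
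If \(f\) were entire, it would be affine because it has a simple pole at infinity, and \(\psi\) would be a M\"obius transformation.
Therefore, \(S\) is not a Rad\'o set.

The converse follows from Theorem~\ref{theoremQuasiregular}, whose proof does not use this section.
Let \(S\) be NED, let \(\Omega\) be connected, and let \(f\) be continuous in \(\Omega\) and holomorphic in \(G = \Omega \setminus f^{-1}(S)\).
If \(G\) is empty, then \(f\) is constant since \(S\) is totally disconnected.
If \(f\) is constant on a component of \(G\), then this component is closed in \(\Omega\) and \(f\) is again constant.
In the remaining case, by Theorem~\ref{theoremQuasiregular} the set \(G\) is dense in \(\Omega\) and \(f|_G\) has a holomorphic extension, which must coincide with \(f\).
\end{proof}


\section{Counting functions and the Stokes formula}

In this section we prove Proposition~\ref{propositionStokes}.
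We keep its notation and assumptions, and we write \(V = \R^N \setminus S\) and \(J_f = \det Df\).

We use the following standard properties of quasiregular mappings; see \cite[Chapters~I and~II]{Rickman} and \cite{BI}.
They carry over to the manifold \(G\) through charts.
\begin{enumerate}[\((a)\)]
\item The mapping \(f\) is discrete and open.
Every \(x \in G\) has a local index \(i(x) \ge 1\) and arbitrarily small neighborhoods \(U\) such that, for every \(y\) near \(f(x)\), the indices of the points of \(U \cap f^{-1}(y)\) add up to \(i(x)\).
\item The branch set \(B_f = \{i \ge 2\}\) is closed and has zero measure.
Outside \(B_f\), \(f\) has quasiconformal local inverses.
\item We have \(J_f > 0\) almost everywhere, \(f\) maps null sets to null sets, and for every measurable function \(w \ge 0\),
\begin{equation}\label{eqArea}
\int_G w J_f = \int_V \sum_{x \in f^{-1}(y)} w(x) \dif y.
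\end{equation}
\item The composition \(v \circ g\) of a continuous \(W^{1, N}\loc\) function \(v\) with a nonconstant quasiregular mapping \(g\) belongs to \(W^{1, N}\loc\), and the chain rule holds.
\end{enumerate}

Given a Sobolev function \(u\) on \(G\), scalar or vector valued, let
\[
D_f u = Du \circ (Df)^{-1}.
\]
Since \(|(Df)^{-1}|^N J_f \le K^{N-1}\), formula \eqref{eqArea} gives
\begin{equation}\label{eqEnergy}
\int_V \sum_{x \in f^{-1}(y)} |D_f u(x)|^N \dif y \le K^{N-1} \int_G |Du|^N.
\end{equation}
If \(u\) vanishes outside \(\supp\eta\), we define for \(y \in V\),
\[
f_* u(y) = \sum_{x \in f^{-1}(y)} i(x) u(x).
\]
This sum has finitely many nonzero terms, by \eqref{eqProper} and by discreteness of \(f\).
Such push-forwards go back to Martio~\cite{Martio}.
We include a proof of the property that we need.

\begin{lemma}\label{lemmaPushForward}
Let \(u \in W^{1, N}\loc(G)\) be a continuous function which vanishes outside \(\supp\eta\).
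Then, \(f_* u\) is continuous in \(V\), belongs to \(W^{1, 1}\loc(V)\), and for almost every \(y \in V\),
\[
D(f_* u)(y) = \sum_{x \in f^{-1}(y)} D_f u(x).
\]
\end{lemma}

\begin{proof}
Given \(y \in V\), surround the points of \(f^{-1}(y) \cap \supp\eta\) by small disjoint neighborhoods as in \((a)\).
By \eqref{eqProper}, these neighborhoods contain \(f^{-1}(y') \cap \supp\eta\) for every \(y'\) close to \(y\).
The continuity of \(f_* u\) follows.

For every \(w \in W^{1, N}(G)\) with compact support we have
\[
\int_G (D_f w) J_f = 0,
\]
since the \(j\)th component of the left-hand side is the integral of the form obtained from \(\mathrm{d}f_1 \wedge \dots \wedge \mathrm{d}f_N\) by replacing \(\mathrm{d}f_j\) with \(\mathrm{d}w\).
Given \(\xi \in C_c^\infty(V)\), the function \(w = u \cdot (\xi \circ f)\) has compact support by \eqref{eqProper}.
Therefore,
\[
\int_G u \, (D\xi \circ f) J_f = - \int_G (\xi \circ f) (D_f u) J_f.
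\]
We conclude by applying \eqref{eqArea} to both sides and recalling that \(f(B_f)\) has zero measure.
\end{proof}

We now estimate the number of preimages.

\begin{lemma}\label{lemmaCounting}
The function
\[
\rho = \big(1 + f_*(\eta^N)\big)^{1/N}
\]
is continuous in \(V\), and \(\rho - 1 \in W^{1, N}(\R^N)\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lemmaPushForward}, \(\rho\) is continuous and belongs to \(W^{1, 1}\loc(V)\).
By H\"older's inequality, for almost every \(y \in V\),
\[
|D\rho(y)|
\le \rho(y)^{1 - N} \sum_{x \in f^{-1}(y)} \eta(x)^{N-1} |D_f\eta(x)|
\le \Big( \sum_{x \in f^{-1}(y)} |D_f \eta(x)|^N \Big)^{1/N}.
\]
Thus \(D\rho \in L^N(V)\) by \eqref{eqEnergy}.
Moreover, \(\rho = 1\) outside the bounded set \(f(\supp\eta)\).
For every \(k \ge 1\), the function \(\min{\{\rho, k\}} - 1\) then belongs to \(W^{1, N}(V)\), and hence to \(W^{1, N}(\R^N)\) since \(S\) is NED.
By the Poincar\'e inequality, these functions are bounded in \(W^{1, N}(\R^N)\).
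It suffices to let \(k\) tend to infinity.
\end{proof}

Given an integer \(Q \ge 1\), let \(\cA_Q\) be the set of sums of \(Q\) Dirac masses in \(\R^N\), with the distance
\[
d\Big( \sum_{j=1}^Q \delta_{a_j}, \sum_{j=1}^Q \delta_{b_j} \Big)
= \min_{\sigma} \sum_{j=1}^Q |a_j - b_{\sigma(j)}|,
\]
where \(\sigma\) ranges over all permutations.
By Kantorovich duality,
\begin{equation}\label{eqDuality}
d(\mu, \mu') = \sup{\Big\{ \int \zeta \dif(\mu - \mu') : \zeta \in C^\infty(\R^N),\ |D\zeta| \le 1,\ \zeta(0) = 0 \Big\}}.
\end{equation}
We need three facts from Almgren's theory, in the form given by De~Lellis and Spadaro \cite[Theorem~1.7]{DS11}, \cite[Lemma~1.1 and Theorem~2.1]{DS15}.

\begin{proposition}\label{propositionAlmgren}
There exists \(C > 0\), depending only on \(N\) and \(Q\), such that the following holds.
\begin{enumerate}[\((i)\)]
\item Every \(\lambda\)-Lipschitz mapping from a subset of \(\R^N\) into \(\cA_Q\) has a \(C\lambda\)-Lipschitz extension to \(\R^N\).
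\item If \(H : \R^N \to \cA_Q\) is \(\lambda\)-Lipschitz, then \(\R^N\) has a countable measurable partition such that, on each piece, \(H = \sum_{j=1}^Q \delta_{h_j}\) with \(C\lambda\)-Lipschitz mappings \(h_j\).
\item If in addition \(H = Q\delta_0\) outside a ball, then the function defined almost everywhere by \(JH = \sum_{j=1}^Q \det Dh_j\) has zero integral over \(\R^N\).
\end{enumerate}
\end{proposition}

The inverse of a quasiregular mapping of finite degree has been studied as a multiple valued mapping by Soultanis~\cite{Soultanis}.
We use this point of view to prove the Stokes formula when the multiplicity is bounded.

\begin{lemma}\label{lemmaBounded}
Let \(\Phi\) be as in Proposition~\ref{propositionStokes}~\((ii)\).
If there exists an integer \(Q \ge 1\) such that, for every \(y \in V\),
\begin{equation}\label{eqMultiplicity}
\sum_{\substack{x \in f^{-1}(y)\\ \Phi(x) \ne 0}} i(x) \le Q,
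\end{equation}
then \(\int_G \det D\Phi = 0\).
\end{lemma}

\begin{proof}
For \(y \in V\), let
\[
H(y) = Q\delta_0 + \sum_{x \in f^{-1}(y)} i(x) \big(\delta_{\Phi(x)} - \delta_0\big)
\quad \text{and} \quad
g(y) = \sum_{x \in f^{-1}(y)} |D_f\Phi(x)|.
\]
By \eqref{eqMultiplicity}, \(H(y) \in \cA_Q\).
We have \(D\Phi = 0\) almost everywhere on \(\{\Phi = 0\}\), and \(f\) maps null sets to null sets.
Hence, for almost every \(y\), the sum defining \(g(y)\) has at most \(Q\) nonzero terms, and \eqref{eqEnergy} shows that \(g \in L^N(\R^N)\).
Outside the bounded set \(f(\supp\eta)\), we have \(H = Q\delta_0\) and \(g = 0\).

Let \(\zeta\) be as in \eqref{eqDuality} and let
\[
t(y) = \int \zeta \dif H(y) = f_*(\zeta \circ \Phi)(y).
\]
This function is bounded and vanishes outside a bounded set.
By Lemma~\ref{lemmaPushForward}, it is continuous in \(V\) and \(|Dt| \le g\) there.
Since \(S\) is NED, \(t \in W^{1, N}(\R^N)\).
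All points of \(V\) are Lebesgue points of \(t\), so the pointwise inequality for Sobolev functions~\cite{Hajlasz} gives, for every \(y, y' \in V\),
\[
|t(y) - t(y')| \le C |y - y'| \big(Mg(y) + Mg(y')\big).
\]
Here \(Mg\) is the maximal function of \(g\), and \(C\) depends only on \(N\).
Taking the supremum over \(\zeta\), we find that \(H\) is \(2C\lambda\)-Lipschitz on the set
\[
E_\lambda = \{y \in V : Mg(y) \le \lambda\}.
\]

Let \(H_\lambda\) be the extension of \(H|_{E_\lambda}\) given by Proposition~\ref{propositionAlmgren}.
The set \(E_\lambda\) contains all points of \(V\) outside some ball, and \(V\) is dense.
Thus \(H_\lambda = Q\delta_0\) outside a ball, and
\begin{equation}\label{eqLipschitzStokes}
\int_{\R^N} JH_\lambda = 0
\quad \text{and} \quad
|JH_\lambda| \le C' \lambda^N,
\end{equation}
with \(C'\) independent of \(\lambda\).

We next check that, for almost every \(y \in E_\lambda\),
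\begin{equation}\label{eqJacobians}
JH_\lambda(y) = \sum_{x \in f^{-1}(y)} \det D_f\Phi(x).
\end{equation}
By \eqref{eqProper}, the null set \(f(B_f \cap \supp\eta)\) is closed in \(V\).
Near any other point of \(V\), all preimages lying in \(\supp\eta\) are given by finitely many local inverses \(s_1, \dots, s_l\) of \(f\) with disjoint ranges, so that
\[
H = Q\delta_0 + \sum_{r=1}^l (\delta_{\Phi \circ s_r} - \delta_0).
\]
Each \(\Phi \circ s_r\) is a Sobolev mapping with derivative \((D_f\Phi) \circ s_r\).
At a point of \(E_\lambda\), the nonzero values of these mappings agree, with multiplicities, with the nonzero values of the Lipschitz mappings \(h_j\) which represent \(H_\lambda\).
Two Sobolev mappings have the same derivative almost everywhere on the set where they coincide.
Matching values thus have the same Jacobian almost everywhere, and zero values contribute to neither side of \eqref{eqJacobians}.
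This proves \eqref{eqJacobians}.

Since \((\det D_f\Phi) J_f = \det D\Phi\), we deduce from \eqref{eqArea}, \eqref{eqLipschitzStokes} and \eqref{eqJacobians} that
\[
\bigg| \int_G \det D\Phi \bigg|
\le \int_{\{Mg > \lambda\}} (g^N + C'\lambda^N)
\le (1 + C') \int_{\{Mg > \lambda\}} (Mg)^N.
\]
As \(N > 1\), we have \(Mg \in L^N(\R^N)\), and the right-hand side tends to zero as \(\lambda\) tends to infinity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propositionStokes}]
Assertion \((i)\) follows from \eqref{eqArea} and Lemma~\ref{lemmaCounting}, since \(\rho - 1\) has bounded support:
\[
\int_G \eta^N |Df|^N \le K \int_G \eta^N J_f = K \int_V (\rho^N - 1) < +\infty.
\]

To prove \((ii)\), take a smooth function \(\theta : \R \to [0, 1]\) such that \(\theta = 1\) on \((-\infty, 1]\), \(\theta = 0\) on \([2, +\infty)\) and \(|\theta'| \le 2\).
For every integer \(k \ge 1\), let
\[
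\theta_k = \theta(\rho/k)
\quad \text{and} \quad
\Phi_k = (\theta_k \circ f)\, \Phi.
\]
The mapping \(\Phi_k\) is bounded and continuous, and belongs to \(W^{1, N}\loc(G; \R^N)\) by \((d)\).
We have \(\rho |D\theta_k| \le 4|D\rho|\), and \(D\theta_k = 0\) on \(\{\rho < k\}\).
Therefore,
\[
\int_G \eta^N |D(\theta_k \circ f)|^N
\le K \int_V \rho^N |D\theta_k|^N
\le 4^N K \int_{\{\rho \ge k\}} |D\rho|^N,
\]
and the last integral tends to zero as \(k\) tends to infinity.
Since \(|\Phi| \le \|\Phi\|_{L^\infty}\, \eta\) and \(\theta_k \circ f\) converges pointwise to \(1\), it follows that
\[
D\Phi_k \to D\Phi \quad \text{in \(L^N(G)\)}.
\]
If \(\Phi_k(x) \ne 0\), then \(\eta(x) = 1\) and \(\rho(f(x)) < 2k\).
Hence \(\Phi_k\) satisfies \eqref{eqMultiplicity} with \(Q = (2k)^N\).
By Lemma~\ref{lemmaBounded}, \(\int_G \det D\Phi_k = 0\), and we obtain \((ii)\) in the limit.
\end{proof}


\section{Proofs of Theorem~\ref{theoremQuasiregular} and Corollary~\ref{corollaryUniqueness}}

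\begin{proof}[Proof of Theorem~\ref{theoremQuasiregular}]
Let \(G_1\) be the union of the components of \(G\) on which \(f\) is not constant, and let \(G_0 = G_1 \setminus f^{-1}(S)\).
The open set \(G_0\) is not empty, because \(f\) is open on \(G_1\) and \(S\) has zero measure.

We first show that, for every compact set \(L \subset \Omega\), the mapping \(f : L \cap G_0 \to \R^N \setminus S\) is bounded and proper.
Let \((x_k)\) be a sequence in \(L \cap G_0\) such that \(x_k \to x \in L\) and \(f(x_k) \to y \in \R^N \cup \{\infty\}\).
If \(x \notin G\), then \(y \in S\) by assumption.
If \(x \in G\), then \(x \in G_1\) and \(y = f(x)\).
In both cases \(y\) is finite, and \(y \notin S\) implies that \(x \in G_0\), as required.
Proposition~\ref{propositionStokes} thus applies on \(G_0\) with the restriction of any nonnegative function \(\eta \in C_c^\infty(\Omega)\).

Let \(U \subset \Omega\) be open, \(v \in W^{1, N}(U \cap G_0)\) and \(\xi \in C_c^\infty(U)\).
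We claim that, for every \(j \in \{1, \dots, N\}\),
\begin{equation}\label{eqParts}
\int_{U \cap G_0} \partial_j(\xi v) = 0.
\end{equation}
It suffices to consider \(j = 1\).
By the Meyers--Serrin theorem and by truncation, we may assume that \(v\) is continuous and bounded.
Take \(\chi \in C_c^\infty(\Omega)\) equal to \(1\) near \(\supp\xi\), and a nonnegative \(\eta \in C_c^\infty(\Omega)\) equal to \(1\) on \(\supp\chi\).
The mapping
\[
\Phi = (\xi v, \chi x_2, \dots, \chi x_N)
\]
satisfies the assumptions of Proposition~\ref{propositionStokes}~\((ii)\) on \(G_0\), and \(\det D\Phi = \partial_1(\xi v)\).
This proves \eqref{eqParts}.

Taking \(U\) bounded and \(v = 1\) in \eqref{eqParts}, we see that the characteristic function of \(G_0\) has zero gradient in the connected set \(\Omega\).
Hence, \(\Omega \setminus G_0\) has zero measure.
For general \(U\) and \(v\), identity \eqref{eqParts} now says that \(v \in W^{1, N}(U)\).
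Thus \(\Omega \setminus G_0\) is NED, and so is its subset \(\Omega \setminus G\).

If \(U\) is compactly contained in \(\Omega\), then \(f\) is bounded in \(U \cap G_0\), and \(Df \in L^N(U \cap G_0)\) by Proposition~\ref{propositionStokes}~\((i)\).
We conclude that \(f \in W^{1, N}\loc(\Omega; \R^N)\) and that \(|Df|^N \le K \det Df\) almost everywhere in \(\Omega\).
By a theorem of Reshetnyak, such a mapping has a continuous representative; see \cite{BI}.
This representative is the desired extension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollaryUniqueness}]
Let \(\Omega\) be a small ball centered on \(\partial B\) such that the cluster sets of \(f\) at the points of \(\Omega \cap \partial B\) lie in \(S\).
The set \(S\) is NED, while \(\Omega \setminus B\) has positive measure.
By Theorem~\ref{theoremQuasiregular}, \(f\) must be constant in \(\Omega \cap B\).
Since nonconstant quasiregular mappings are discrete, \(f\) is constant in \(B\).
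\end{proof}

We do not address whether the NED condition is necessary in Theorem~\ref{theoremQuasiregular} when \(N \ge 3\).


\section{Proof of Theorem~\ref{theoremBishop}}

Under assumption \eqref{eqVolume}, integration over \(A\) defines a positive locally rectifiable current of bidimension \((p, p)\) in \(\Omega\), with integer multiplicity and with support \(\overline{A} \cap \Omega\).
By a theorem of King~\cite{King}, if such a current is closed, then its support is analytic.
For the implication ``\(\Rightarrow\)'', it is therefore enough to prove that
\begin{equation}\label{eqClosed}
\int_A \mathrm{d}\alpha = 0
\end{equation}
for every smooth form \(\alpha\) of degree \(2p - 1\) with compact support in \(\Omega\).

\begin{proof}[Proof of Theorem~\ref{theoremBishop}]
Assume that \(S\) is NED.
We begin with the case \(p = 1\).
An irreducible component of \(A\) on which \(h\) is constant is closed in \(\Omega\), since the constant does not belong to \(S\).
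It is then analytic in \(\Omega\) and satisfies \eqref{eqClosed} by the usual Stokes formula for analytic sets.
In view of \eqref{eqVolume} we may sum over such components, and so we may assume that there are none.

Let \(\nu : G \to A\) be the normalization of \(A\), which is a proper mapping.
We equip the Riemann surface \(G\) with any conformal metric, and we let \(f = h \circ \nu\).
For every real function \(a \in C_c^\infty(\Omega)\), by conformal invariance,
\[
\int_G |D(a \circ \nu)|^2 \le \|Da\|_{L^\infty}^2\, \cH^2(A \cap \supp a) < +\infty.
\]
Moreover, \(f : \nu^{-1}(\supp a) \to \C \setminus S\) is bounded and proper, because \(\supp a \cap h^{-1}(Y)\) is a compact subset of \(\Omega \setminus h^{-1}(S)\) whenever \(Y \subset \C \setminus S\) is compact.

The form \(\alpha\) is a linear combination of forms \(a_1 \dif a_2\) with real functions \(a_1, a_2 \in C_c^\infty(\Omega)\).
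Take a nonnegative \(a \in C_c^\infty(\Omega)\) equal to \(1\) on their supports.
Proposition~\ref{propositionStokes} with \(\eta = a \circ \nu\) and \(\Phi = (a_1, a_2) \circ \nu\) gives
\[
\int_A \mathrm{d}a_1 \wedge \mathrm{d}a_2 = 0.
\]
This proves \eqref{eqClosed} for \(p = 1\).

\medskip

For \(p \ge 2\) we argue by slicing.
Only the components of \(\alpha\) of bidegrees \((p, p-1)\) and \((p-1, p)\) contribute to \eqref{eqClosed}.
The constant forms of bidegree \((p-1, p-1)\) are spanned by the forms \(\pi^*\tau\), where \(\pi : \C^m \to \C^{p-1}\) is complex linear and \(\tau\) is the volume form of \(\C^{p-1}\) \cite[Chapter~III, \S 1]{Demailly}.
We may thus assume that \(\alpha = \beta \wedge \pi^*\tau\), where \(\beta\) is a smooth \(1\)-form with compact support in \(\Omega\).

The form \(\pi^*\tau\) vanishes on the irreducible components of \(A\) on which \(\pi\) nowhere has rank \(p - 1\), and we discard them.
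Then \(A\) is smooth and \(\pi|_A\) is a submersion outside a set \(Z\) with \(\cH^{2p}(Z) = 0\).
Let \(A_t = A \cap \pi^{-1}(t)\).
By the coarea inequality, for almost every \(t \in \C^{p-1}\) we have \(\cH^2(A_t \cap Z) = 0\), and \(\cH^2(A_t \cap L) < +\infty\) for every compact set \(L \subset \Omega\).
Every component of the analytic set \(A_t\) has dimension at least one, so for such \(t\) the set \(A_t\) is empty or has pure dimension one.
By Fubini's theorem and the case \(p = 1\),
\[
\int_A \mathrm{d}\beta \wedge \pi^*\tau
= \int_{\C^{p-1}} \bigg( \int_{A_t} \mathrm{d}\beta \bigg) \dif\cH^{2p-2}(t) = 0.
\]

\medskip

Conversely, assume that \(S \ne \C\) is not NED.
Let \(T \subset S\) be the arc or the totally disconnected set given by Proposition~\ref{propositionSubset}.
In both cases \(\C \setminus T\) is connected and \(T\) is not NED.
By Proposition~\ref{propositionAB}, there is an injective holomorphic mapping \(\psi : \hC \setminus T \to \hC\) with \(\psi(\infty) = \infty\) which is not affine.
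On bounded sets \(\psi\) is bounded and, by injectivity, \(\psi'\) is square integrable.
Hence, the graph
\[
A = \{(z, \psi(z)) : z \in \C \setminus S\}
\]
satisfies \eqref{eqVolume} with \(\Omega = \C^2\), \(p = 1\) and \(h(z, w) = z\).

Suppose that \(\overline{A}\) is analytic.
It has pure dimension one, and the projection \(h : \overline{A} \to \C\) is proper, so it is a finite branched covering.
It has a single sheet over the nonempty open set \(\C \setminus S\).
Thus \(\overline{A}\) is the graph of an entire function, which agrees with \(\psi\) in \(\C \setminus T\) by the identity theorem.
This function has a simple pole at infinity, so \(\psi\) is affine, a contradiction.
\end{proof}

The proof above uses the integer multiplicities of \(A\) through Lemma~\ref{lemmaBounded}.
Our last example shows that the theorem of Skoda and El~Mir does not extend to NED sets.

\begin{example}\label{exampleCurrents}
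Let \(S\) be the ternary Cantor set, which is NED since \(\cH^1(S) = 0\).
The Green function \(\gamma\) of \(\hC \setminus S\) with pole at infinity extends by zero to a continuous subharmonic function in \(\C\), and \(\Delta\gamma\) is a nonzero measure supported in \(S\).
The function
\[
u(z, w) = \max{\{\gamma(z), \operatorname{Re} w\}}
\]
is plurisubharmonic in \(\C^2\).
Write \(\mathrm{dd}^c u = \Theta_1 + \Theta_2\), where \(\Theta_1\) is carried by \((\C \setminus S) \times \C\) and \(\Theta_2\) by \(S \times \C\).
The current \(\Theta_1\) is positive, has locally finite mass in \(\C^2\), and is closed outside \(S \times \C\).

If \(\Theta_1\) were closed in \(\C^2\), then so would be \(\Theta_2\).
The projection \((z, w) \mapsto w\) is proper on the support of \(\Theta_2\), and it would push \(\Theta_2\) forward to a closed current of top dimension in \(\C\), that is, to a constant.
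This constant is positive since \(u = \gamma(z)\) in \(\{\operatorname{Re} w < 0\}\).
It is also zero since \(u = \operatorname{Re} w\) near \(S \times \{\operatorname{Re} w > 0\}\).
Hence, \(\Theta_1\) is not closed in \(\C^2\).
\end{example}


\end{document}
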